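# When Does an Innovation Spread Quickly on Every Network?

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when an innovation spreads quickly whatever the social network. Agents play a coordination game with their neighbors and choose best responses subject to symmetric, single-peaked payoff shocks. Diffusion to a target share is fast if the expected waiting time is bounded over all directed weighted networks of all sizes. Earlier work gives sufficient conditions. The exact condition is that waiting times be bounded in two benchmarks: the complete network and a population of isolated pairs. If $r(x)$ is the probability of adopting when a share $x$ of one's neighbors have adopted, the target must lie below both the smallest fixed point of $r$ and $r(0)/[r(0)+1-r(1)]$. In particular, a payoff gain that carries the innovation quickly to a majority under global interaction does so on every network. With logit choice and an error rate of 10 percent, a gain of 5.4 percent is enough, whereas comparison with a linear response requires about 29 percent.

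## 1 Introduction

A better technology may be of little use to someone whose partners do not have it. A firm gains from a new invoicing standard only if its suppliers can read the invoices. Each user may therefore wait for the others. Occasional experiments eventually move the population to the risk-dominant convention (Kandori, Mailath and Rob 1993; Young 1993; Blume 1993), but how long this takes depends on who interacts with whom (Ellison 1993).

Consider a trade association that wants half of its members to use the new standard. It knows how much the standard saves and how often firms act for reasons of their own. It does not know who trades with whom. One firm may have a single supplier, another may have thousands, and the whole industry may watch one large buyer. When can the association count on reaching its target in a time that does not grow with the industry?

Kreindler and Young (2013) find a critical payoff gain above which diffusion is fast when everyone interacts with everyone else. Kreindler and Young (2014) bound the waiting time on all regular networks, and Arieli, Babichenko, Peretz and Young (2020) do so on arbitrary directed networks. The conditions behind these bounds are sufficient, and they ask for more than global interaction requires. This leaves two questions open. Is some network slow at the gains in between? And how large a share of adopters can be guaranteed?

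Both questions are answered by looking at two networks. In a large complete network, adoption stalls at the first share that reproduces itself. In a population of isolated pairs, it stalls at the share where the experiments that start a convention balance those that end one. Any target below both shares is reached in bounded expected time on every network. No other target is. The complete network thus determines whether the innovation takes off, and the pairs determine how far it is then sure to go.

The argument compares two histories of the same population. Suppose the shocks can be matched so that almost every agent adopts in at least one history. Then each agent adopts with probability nearly one half or more. Suppose, in addition, that the matching creates little negative correlation between the histories. Then the probability must be higher still. One way of matching the shocks delivers the first property, and another preserves it while delivering the second. Using them in succession gives exactly the share reached by isolated pairs.

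## 2 Framework

### 2.1 Strategic environment

There are $n$ agents. A *network* is a nonnegative $n\times n$ matrix $W=(w_{ij})$ whose rows sum to one. Links may be directed, and self-weights are allowed. Agent $i$ uses either the innovation ($s_i=1$) or the status quo ($s_i=0$). The share of adopters among her neighbors is
$$x_i=\sum_j w_{ij}s_j .$$
Coordinating on the innovation pays $1+\alpha$, where $\alpha>0$ is the *payoff gain*. Coordinating on the status quo pays one, and miscoordination pays zero.

Each agent revises at the dates of an independent Poisson process of rate one. At each revision she draws a fresh shock $\xi$ to the relative payoff of the status quo, and she adopts if $(1+\alpha)x_i>1-x_i+\xi$. If $H$ is the distribution function of $\xi$, her probability of adopting is given by the *response function*
$$r(x)=H\bigl((2+\alpha)x-1\bigr).$$

Throughout, $H$ has a bounded density that is symmetric about zero and nonincreasing on $[0,\infty)$, and $H(-1)>0$. Logit and probit choice both qualify. The last condition ensures that someone is ever willing to adopt first. Write
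$$a=r(0),\qquad b=1-r(1),\qquad c=\frac1{2+\alpha},$$
and let $L$ be the Lipschitz constant of $r$. The number $a$ is the *error rate*. The density is positive on a neighborhood of $[-1,0]$, so $0\le b<a<1/2$.

The function $r$ is nondecreasing, convex on $[0,c]$ and concave on $[c,1]$. For $x\le1/2$, the point $x$ is at least as close to $c$ as $1-x$ is. Hence $r(x)+r(1-x)$ is nondecreasing on $[0,1/2]$, and
$$r(x)+r(1-x)\ge 1+a-b\qquad\text{for all }x\in[0,1].\tag{1}$$

### 2.2 Fast diffusion

Initially no one uses the innovation. For a target $p\in(0,1]$, let $T_p(W)$ be the first date at which at least $pn$ agents use it.

**Definition 1.** Diffusion to $p$ is *fast* if $\sup_W \mathbb E[T_p(W)]<\infty$, where the supremum is over all networks of all sizes.

### 2.3 Two benchmark networks

In the *complete network*, each agent gives equal weight to all the others. In a large population the share of adopters approximately follows
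$$\bar x'(t)=r(\bar x(t))-\bar x(t),\qquad \bar x(0)=0.\tag{2}$$
This path rises toward $x^*$, the smallest fixed point of $r$.

In the network of *isolated pairs*, each agent gives all her weight to one partner. She adopts with probability $a$ if her partner has not adopted and $1-b$ if he has. The share of adopters therefore rises toward
$$p^*=\frac{a}{a+b}>\frac12 .$$

**Proposition 1.** *If $p\ge x^*$, then $\mathbb E[T_p]\to\infty$ along complete networks as $n\to\infty$. If $p\ge p^*$, then $\mathbb E[T_p]\to\infty$ along networks of isolated pairs.*

This is a standard deterministic approximation (Benaïm and Weibull 2003), and Appendix A.2 gives the argument. The second conclusion does not depend on the network being disconnected. The same proof applies to a directed cycle.

## 3 Fast Diffusion on Every Network

Could some other network hold back an innovation that succeeds in both benchmarks? The main result says that none can.

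**Proposition 2 (Characterization).** *Diffusion to $p$ is fast if and only if*
$$p<\min\{x^*,p^*\}.$$
*The minimum equals $x^*$ when $x^*<1/2$ and equals $p^*$ otherwise.*

By (1), $r(1/2)>1/2$, so $x^*$ never equals one half. Which case applies depends on whether the payoff gain exceeds
$$\alpha^*=\max_{a\le x\le1/2}\frac{1+H^{-1}(x)}{x}-2 .$$

**Corollary 1.** *Diffusion to one half is fast if and only if $\alpha>\alpha^*$. In that case diffusion is fast to every target below $p^*$.*

**Example 1 (Logit choice).** Let $H(z)=1/(1+e^{-\beta z})$, with an error rate of 5 percent. Then $\alpha^*\approx0.741$. At $\alpha=0.74$, diffusion to 15 percent of the population is not fast. At $\alpha=0.75$, diffusion to 89 percent is fast, but diffusion to 90 percent is not.

Proposition 2 follows from Proposition 1 and the lower bounds on adoption given next (Appendix A.9).

### 3.1 Reaching the first half

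At or below the critical gain, the path of the large complete network is a lower bound for every agent at every date.

**Proposition 3.** *Suppose $x^*<1/2$. For every network, agent $i$ and date $t$,*
$$\Pr(s_i(t)=1)\ge\bar x(t).$$

Jensen's inequality would give this result if $r$ were convex. The difficulty is that an agent's neighbors may be highly correlated, which puts weight on the concave part of $r$. The proof replaces $r$ by a smaller response function that treats the two actions symmetrically. The gap between the histories that start from no adoption and from full adoption is then controlled by the convex part alone (Appendix A.4).

Above the critical gain, the relevant margin is
$$\mu=\min_{0\le x\le1/2}\,[r(x)-x],$$
which is positive exactly when $x^*>1/2$.

**Proposition 4.** *Suppose $\mu>0$. For every network,*
$$\mathbb E[T_{1/2}(W)]\le\frac8\mu\,\log\frac{8}{\min\{\mu,a-b\}} .$$

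To see where the bound comes from, call an agent *covered* if she adopts in at least one of two histories. The histories can be matched so that the expected share of uncovered agents falls at rate $\mu$. Meanwhile some agents adopt in both. Once these are at least as numerous as the uncovered agents, one of the histories has reached the target (Appendix A.6).

### 3.2 Beyond a majority

Consider first the long run. On a fixed network the process has a unique stationary distribution, since full adoption can be reached from every state.

**Proposition 5.** *For every $\alpha>0$ and every network, each agent's stationary probability of using the innovation is at least $p^*$. Isolated pairs attain this bound.*

The proof divides revisions into two kinds. At a *reset*, the agent ignores her neighbors and adopts with probability $p^*$. At any other revision she follows a random rule that keeps her covered whenever her neighbors are covered. Her action is then a function of independent resets, and no such function adopts less often than one that copies a single reset (Appendix A.7).

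Proposition 5 does not bound waiting times. It holds even below the critical gain, where the long run may be arbitrarily distant. The next result shows that, above the critical gain, adoption comes close to $p^*$ or exceeds it by a date that does not depend on the network.

**Proposition 6.** *Suppose $\mu>0$ and let $\lambda=b/a$. Given $\varepsilon\in(0,1)$, choose a positive integer $K$ with $\min\{1/K,(1-\lambda)^K\}\le\varepsilon$, and set*
$$t_\varepsilon=\frac{\log(1/\varepsilon)}{L}\left[\Bigl(1+\frac{L}{2\mu}\Bigr)^{K}-1\right].$$
*For every network, agent $i$ and date $t\ge t_\varepsilon$,*
$$\Pr(s_i(t)=1)\ge p^*-\sqrt{2\varepsilon}.$$

The two histories are now independent at first, strongly opposed during a middle interval, and mildly opposed thereafter. The middle interval covers almost everyone. The negative correlation it creates is at most the variance of the final action that this interval explains. If the agent adopts too rarely, the interval must therefore explain a substantial part of that variance. The same conclusion applies to each of $K$ disjoint intervals, and there is not enough variance for all of them (Appendix A.8).

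When $b>0$, one can take $K=\lceil\lambda^{-1}\log(1/\varepsilon)\rceil$. For a fixed response function, the expected waiting time is then bounded by a polynomial in $1/(p^*-p)$. The degree can be large, so this bound is not meant as a numerical forecast.

## 4 Further Modeling Discussions

### 4.1 Linear lower bounds

A natural way to remove the network from the problem is to bound $r$ below by an increasing affine function $\ell$. Expectations then obey linear inequalities, and the share guaranteed is the fixed point of $\ell$. How much does this approach lose?

To guarantee one half, it needs $\ell(1/2)\ge1/2$, while $\ell(1)\le1-b$. Extrapolating to the left gives
$$r(x)-x\ge b(1-2x)\qquad\text{for }0\le x\le1/2.\tag{3}$$
The exact condition asks only that $r(x)-x$ be positive. A linear bound charges the early stage of diffusion for mistakes that are made near full adoption. The table gives numerical values of the two thresholds under logit choice.

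| Error rate | Gain required by (3) | Critical gain $\alpha^*$ |
|---|---|---|
| 5% | 0.81 | 0.741 |
| 10% | 0.29 | 0.054 |
| 11.9% ($\beta=2$) | 0.22 | 0 |

### 4.2 Changing networks and heterogeneous agents

The proofs of Propositions 3, 4 and 6 use only the fact that the revising agent's weights sum to one. They remain valid if the network follows any piecewise constant path chosen independently of play. Proposition 2 is therefore unchanged when Definition 1 ranges over such paths.

Agents may also differ in their gains and shock distributions. Suppose there are finitely many types, each satisfying the maintained assumptions and $\mu>0$. Carry out the construction in Appendix A.8 agent by agent, using the smallest $\mu$ and the largest $L$ and $\lambda$ in the estimates. Inequality (8) below still holds, because it requires only that each pair of resets have correlation in $[-\lambda,0]$. Diffusion is thus fast to every target below the smallest $p^*$ among the types. No other target is guaranteed, since all agents could be of that type.

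### 4.3 Shocks with several peaks

Symmetry of the shocks is not enough for the characterization.

**Example 2.** Let $\alpha=2/9$. Let $\xi$ be the sum of two independent variables, one uniform on $\{-2,-5/9,5/9,2\}$ and the other uniform on $[-1/100,1/100]$. Then $r(0)=1/4$, $r(1)=3/4$, and $r=1/2$ on $[0.21,0.5]$. Hence $x^*=p^*=1/2$.

Now pair the agents, and let each give half her weight to her partner and spread the rest evenly over the population. When the share of adopters is $x\le1/3$, the average probability of adopting at a revision is
$$x\,r\Bigl(\frac{1+x}2\Bigr)+(1-x)\,r\Bigl(\frac x2\Bigr)=\frac{1+x}{4}.$$
This has a fixed point at $1/3$. By Appendix A.2, diffusion to $1/3$ is not fast, although the target lies below both benchmarks.

## 5 Related Literature

One line of work asks which networks make diffusion fast. Ellison (1993) shows that local interaction can do so, Young (2011) emphasizes small cohesive groups, and Montanari and Saberi (2010) relate waiting times at low noise to cuts in the network. Morris (2000) studies deterministic contagion. Kreindler and Young (2013) hold the noise fixed and identify a critical gain under global interaction. Ellison, Fudenberg and Imhof (2016) develop Lyapunov criteria for fast convergence in population models. Corollary 1 shows that the critical gain for the complete network is also the critical gain for all networks taken together.

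The closest papers are Kreindler and Young (2014) and Arieli, Babichenko, Peretz and Young (2020). The model and the search for a bound independent of the network are theirs. The former use a martingale argument. The latter compare the dynamics with a linear response, the approach examined in Section 4.1. Proposition 2 replaces their sufficient conditions with a necessary and sufficient one, for every target. It does not claim better numerical waiting times where their bounds apply. Arieli et al. also allow several competing innovations, which are not treated here. Fibich and Levin (2023) find that a two-agent network gives the lowest adoption in the Bass model. Adoption there is irreversible and influence is linear, and the complete network is the fastest.

The proofs use several established tools. Monotone coupling and the contraction estimate (4) are standard for interacting particle systems (Liggett 1985), and representations by random monotone rules appear in Gray (1986). Proposition 3 is a dynamic relative of mean-field bounds for ferromagnets in equilibrium (Pearce 1981). Inequality (8) is the Hoffman eigenvalue argument for the biased measure of an intersecting family (Friedgut 2008; see also Filmus, Golubev and Lifshitz 2019). The steps specific to the present problem are the decomposition of the response function in Appendix A.3 and the combination of two couplings in Appendix A.8.

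## 6 Conclusion

An observer who knows the payoffs and the distribution of shocks need not know the network to tell which targets are sure to be reached quickly. With symmetric, single-peaked shocks, it is enough to examine a complete network and a population of pairs. Up to the critical gain, the complete network is the obstacle. Above it, the guaranteed share jumps past one half to the share sustained by pairs. The best dependence of the waiting time on $\mu$ and on $p^*-p$ remains to be determined.

## Appendix

## A Proofs of the main results

### A.1 Comparing processes

For a nondecreasing $\rho:[0,1]\to[0,1]$, the *$\rho$-process* is the process with response function $\rho$. Three facts are used repeatedly.

*Monotonicity.* Suppose $\rho\le\tilde\rho$ and $s(0)\le\tilde s(0)$. Give the two processes the same revision dates. At each revision draw a common uniform variable, and let the agent adopt when it falls below her response probability. Then $s(t)\le\tilde s(t)$ at all dates.

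*Restarting.* Suppose the share of adopters at date $t$ is at least $p$ with probability at least $\gamma>0$. By monotonicity the same holds from every initial state, so the Markov property gives $\mathbb E[T_p]\le t/\gamma$. If every agent adopts at date $t$ with probability at least $p'>p$, one can take $\gamma=(p'-p)/(1-p)$.

*Contraction.* Consider two jointly Markov processes with the same revision dates. Let $d_i\in\{0,1\}$ be a function of agent $i$'s two actions. Suppose that, in every state, a revision by $i$ gives $d_i=1$ with probability at most $\Lambda\sum_jw_{ij}d_j$, where $\Lambda\ge0$. Then $\frac{d}{dt}\mathbb E d_i\le-\mathbb E d_i+\Lambda\max_j\mathbb E d_j$, and Gronwall's inequality gives
$$\max_i\mathbb E\,d_i(t)\le e^{(\Lambda-1)t}\max_i\mathbb E\,d_i(0).\tag{4}$$

### A.2 The two benchmarks

*Proof of Proposition 1.* Let $X_n$ be the share of adopters. Suppose that, along a sequence of networks and uniformly over states,
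$$\frac1n\sum_i r(x_i)=\rho(X_n)+O(1/n)$$
for a Lipschitz $\rho:[0,1]\to[0,1]$ with $\rho(0)>0$. Then
$$X_n(t)=\int_0^t[\rho(X_n(\tau))-X_n(\tau)]\,d\tau+M_n(t)+O(t/n),$$
where $M_n$ is a martingale. Its jumps have size $1/n$ and occur at rate at most $n$, so $\mathbb E[M_n(t)^2]\le t/n$. By the inequalities of Doob and Gronwall, $X_n$ converges in probability, uniformly on bounded intervals, to the solution of $x'=\rho(x)-x$ with $x(0)=0$.

At every finite date this solution is strictly below the smallest fixed point of $\rho$. For any target at or above that fixed point, $T_p\to\infty$ in probability and hence in mean.

In the complete network, $|x_i-X_n|\le1/(n-1)$, so one can take $\rho=r$. For isolated pairs, $\rho(x)=a+(1-a-b)x$, whose fixed point is $p^*$. ∎

### A.3 Symmetric lower bounds on the response function

Call a continuous function $S$ on $[0,1]$ *balanced* if it is nondecreasing, convex on $[0,1/2]$, and satisfies $S(0)=0$ and $S(x)+S(1-x)=S(1)>0$.

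For $\eta\in[0,a-b]$, let $u_\eta\in[0,c]$ attain
$$L_\eta=\max_{0\le x\le c}\frac{(1+\eta)/2-r(x)}{1/2-x}>0 .$$
Write $\ell_\eta(x)=(1+\eta)/2+L_\eta(x-1/2)$, and define
$$r_\eta(x)=\begin{cases}r(x),&0\le x\le u_\eta,\\ \ell_\eta(x),&u_\eta\le x\le1-u_\eta,\\ 1+\eta-r(1-x),&1-u_\eta\le x\le1.\end{cases}$$

*These functions have the following properties.*

*(i) $r_\eta\le r$, and $r_\eta-a$ is balanced, with $r_\eta(1)=1+\eta-a$.*

*(ii) The Lipschitz constant of $r_\eta$ is $L_\eta\le L$. If $\eta\le2\mu$, then $L_\eta\le1-(2\mu-\eta)$.*

*(iii) The difference $\Delta=r_{a-b}-r_0$ is balanced, with $\Delta(1)=a-b$.*

By construction, $\ell_\eta\le r$ on $[0,c]$, with equality at $u_\eta$. Thus $r_\eta$ is continuous and nondecreasing, and $r_\eta(x)+r_\eta(1-x)=1+\eta$. If $u_\eta>0$, the left slope of $r$ at $u_\eta$ is at most $L_\eta$. So $r_\eta$ is convex on $[0,1/2]$ and has Lipschitz constant $L_\eta$.

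On $[1-u_\eta,1]$, the inequality $r_\eta\le r$ follows from (1). On $[c,1-u_\eta]$, the function $r$ is concave and is at least $\ell_\eta$ at both endpoints, so it is at least $\ell_\eta$ throughout. This proves (i).

Since $\ell_\eta(u_\eta)=r(u_\eta)$ and $\ell_\eta(1/2)\le r(1/2)$, we have $L_\eta\le L$. If $\eta\le2\mu$, then $r(x)\ge x+\mu$ bounds the ratio defining $L_\eta$ by
$$1-\frac{\mu-\eta/2}{1/2-x}\le1-(2\mu-\eta).$$
This proves (ii).

For (iii), put $\eta=a-b$. Then $L_\eta>L_0$, so $\ell_\eta-\ell_0$ is strictly increasing. It is nonpositive at $u_0$ and nonnegative at $u_\eta$, which gives $u_0\le u_\eta$. Hence $\Delta=0$ on $[0,u_0]$. On $[u_0,1/2]$, the function $\Delta=r_\eta-\ell_0$ is convex. It is also nonnegative there, because it equals $r-\ell_0$ up to $u_\eta$ and $\ell_\eta-\ell_0$ afterward. Therefore $\Delta$ is convex and nondecreasing on $[0,1/2]$. Finally, $\Delta(x)+\Delta(1-x)=a-b$. □

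### A.4 Adoption below the critical gain

*Proof of Proposition 3.* Since $\ell_0(x^*)\le r(x^*)=x^*<1/2$ and $\ell_0(1/2)=1/2$, we have $L_0\ge1$. Hence $r(u_0)=\ell_0(u_0)\le u_0$, and so $x^*\le u_0$. Thus $r_0=r$ on $[0,x^*]$, and $\bar x$ also solves (2) with $r_0$ in place of $r$.

Couple monotonically two $r_0$-processes $s^-\le s^+$, starting from no adoption and from full adoption. Because $r_0(1-x)=1-r_0(x)$, the process $1-s^+$ has the law of $s^-$. With $v_i=\mathbb E s_i^-$, it follows that $\mathbb E[s_i^+-s_i^-]=1-2v_i$.

Let $z_i=\sum_jw_{ij}(s_j^+-s_j^-)$. The slope of $r_0$ is symmetric about $1/2$ and nondecreasing to its left. The increment of $r_0$ over an interval of length $z_i$ is therefore largest when the interval is centered at $1/2$. So a revision by $i$ leaves her two actions different with probability at most
$$r_0\Bigl(\frac{1+z_i}2\Bigr)-r_0\Bigl(\frac{1-z_i}2\Bigr)=1-2r_0\Bigl(\frac{1-z_i}2\Bigr).$$
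Convexity of $r_0$ on $[0,1/2]$ now gives
$$v_i'\ge-v_i+\mathbb E\,r_0\Bigl(\frac{1-z_i}2\Bigr)\ge-v_i+r_0\Bigl(\sum_jw_{ij}v_j\Bigr).$$
Multiply by $e^t$, integrate, and compare with (2). Since $r_0$ is nondecreasing and Lipschitz, $g(t)=\max_i(\bar x(t)-v_i(t))^+$ satisfies $g(t)\le L\int_0^tg$. Hence $g=0$. Monotonicity and $r_0\le r$ complete the proof. ∎

### A.5 Rules that keep agents covered

Given two profiles $s,s'$, let $d_j=(1-s_j)(1-s'_j)$ indicate that agent $j$ is uncovered. For a revising agent $i$, write $x,x'$ for her two neighbor shares and $z=\sum_jw_{ij}d_j$.

**The rule associated with a balanced function.** Let $S$ be balanced. The ratio $S(x)/(xS(1))$ is continuous and nondecreasing on $(0,1/2]$, and equals one at $1/2$. It is therefore the distribution function of a variable $\theta\in[0,1/2]$ with no atom except possibly at zero.

Under the *$S$-rule*, agent $i$ draws $\theta$ and, independently, a neighbor $J$ with $\Pr(J=j)=w_{ij}$. Her threshold is $\theta$ if $s_J=1$ and $1-\theta$ if $s_J=0$. She adopts if $x$ is at least her threshold.

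*The $S$-rule adopts with probability $S(x)/S(1)$. If the same draw $(\theta,J)$ is applied to $s$ and $s'$, then*
$$\Pr(\text{the rule adopts at neither profile})\le\frac{S(x'+z)-S(x')}{S(1)}.\tag{5}$$

The adoption probability is $x\Pr(\theta\le x)+(1-x)\Pr(\theta\ge1-x)$. For $x\le1/2$ this equals $S(x)/S(1)$. For $x>1/2$ it equals $1-S(1-x)/S(1)$, which is again $S(x)/S(1)$.

For (5), let $s''=\max\{s',1-s\}$, whose neighbor share is $x'+z$. Every agent adopts in $s$ or in $s''$. The neighbor shares at these two profiles thus sum to at least one, while the two thresholds sum to at most one. So the rule adopts at $s$ or at $s''$. If it adopts at neither $s$ nor $s'$, it must adopt at $s''$ and not at $s'$. For each draw the rule is nondecreasing in the profile, because $\theta\le1-\theta$. The last event therefore has the probability on the right of (5). □

**The paired coupling.** Suppose $\rho=a+\sum_mS_m$, where the finitely many $S_m$ are balanced and $b_\rho=1-\rho(1)$ lies in $[0,a]$. The $\rho$-process can be generated by attaching an independent *mark* to each revision:

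- with probability $a$, a reset to the innovation;
- with probability $b_\rho$, a reset to the status quo;
- with probability $S_m(1)$, a draw of the $S_m$-rule.

The marks do not depend on the state.

In the *paired coupling*, two copies have the same revision dates and the same rule draws, and they reset at the same revisions. A revision is a reset with outcomes $(1,0)$, $(0,1)$ or $(1,1)$ with probabilities $b_\rho$, $b_\rho$ and $a-b_\rho$, respectively. A reset never leaves the agent uncovered. By (5),
$$\Pr(d_i=1\text{ after a revision by }i)\le\rho(x'+z)-\rho(x').\tag{6}$$
Thus (4) applies, with $\Lambda$ equal to the Lipschitz constant of $\rho$.

**Correlation under the paired coupling.** Let $b_\rho=b$ and $\lambda=b/a$. Each reset gives the status quo with probability
$$q=1-p^*=\frac{\lambda}{1+\lambda}.\tag{7}$$

*Let $G$ be a bounded function of the marked revisions in a finite interval, and let $G'$ be the same function of the second copy. Then*
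$$\mathbb E[GG']\ge(\mathbb E G)^2-\lambda\operatorname{Var}G.\tag{8}$$
*The same holds if $G$ also depends on initial actions that are drawn and paired as independent resets.*

If $b=0$, then $G=G'$ and the claim is immediate. Otherwise condition on the information $\mathcal C$ common to both copies: the dates, the revising agents, which revisions are resets, and the rule draws. What remains is a finite list of independent pairs of bits. Each pair has correlation $-q^2/[q(1-q)]=-\lambda$.

Expand $G$ in the orthonormal basis of products of standardized bits, with coefficient $\hat G_B$ for the set of bits $B$. Since $0<\lambda<1$,
$$\mathbb E[GG'\mid\mathcal C]=\sum_B(-\lambda)^{|B|}\hat G_B^2\ge\mathbb E[G\mid\mathcal C]^2-\lambda\operatorname{Var}(G\mid\mathcal C).$$
Taking expectations, Jensen's inequality and the law of total variance give (8). □

### A.6 The waiting time for a majority

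*Proof of Proposition 4.* Put $\eta=\min\{\mu,a-b\}$ and $t=\mu^{-1}\log(8/\eta)$. Since $\mu\le a<1/2$, we have $t>1$. Run two $r_\eta$-processes from no adoption under the paired coupling, using the balanced function $r_\eta-a$. Let $U$ be the number of uncovered agents at date $t$. Property (ii) gives $L_\eta\le1-\mu$, so (4) and (6) yield $\mathbb E U\le ne^{-\mu t}=n\eta/8$.

Let $N$ be the number of agents whose latest revision was a reset with outcome $(1,1)$. Each revision has this mark with probability $\eta$. Hence $N$ is binomial with parameters $n$ and $\gamma=\eta(1-e^{-t})\ge\eta/2$. A binomial variable has a median that is at least the integer part of its mean (Kaas and Buhrman 1980), so $\Pr(N\ge\lfloor n\gamma\rfloor)\ge1/2$. Markov's inequality gives
$$\Pr(U\ge\lfloor n\gamma\rfloor+1)\le\frac{\mathbb E U}{n\gamma}\le\frac14 .$$

Thus $N\ge U$ with probability at least $1/4$. On this event the two copies together have at least $n-U+N\ge n$ adopters, so one has at least $n/2$. The copies have the same law, so each has at least $n/2$ adopters with probability at least $1/8$. Monotonicity and restarting give $\mathbb E[T_{1/2}]\le8t$. ∎

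### A.7 Adoption in the long run

*Proof of Proposition 5.* Run two $r_{a-b}$-processes under the paired coupling, with initial actions drawn and paired as independent resets. Every agent is covered initially. By (4) and (6), every agent is covered almost surely at each date.

Apply (8) to $G=1-s_i(t)$, and let $y=\mathbb E G$. Then $0\ge y^2-\lambda y(1-y)$, so $y\le q$ by (7). By monotonicity, the same bound holds for the $r$-process with this initial distribution. Letting $t\to\infty$ proves the inequality. In a pair, the stationary adoption probability solves $v=a+(1-a-b)v$, so it equals $p^*$. ∎

### A.8 Approaching the share sustained by pairs

*Proof of Proposition 6.* By monotonicity it suffices to consider the $r_{a-b}$-process started from no adoption. Generate it from the decomposition
$$r_{a-b}=a+(r_0-a)+\Delta .$$
There are four kinds of mark: a reset to the innovation, a reset to the status quo, an $(r_0-a)$-rule and a $\Delta$-rule. Their probabilities are $a$, $b$, $1-2a$ and $a-b$.

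*A second coupling of the same marks.* In the *opposed coupling*, the copies again share their revision dates. Each revision is marked as follows.

- With probability $1-2a$, both copies receive the same draw of the $(r_0-a)$-rule.
- With probability $a$, the first copy is reset to the innovation. The second is reset to the status quo with conditional probability $b/a$, and otherwise receives a draw of the $\Delta$-rule.
- With probability $a$, the same happens with the copies interchanged.

Each copy has the correct distribution of marks. Only the first case can leave the agent uncovered. By (5) and property (ii), this happens with probability at most $L_0z\le(1-2\mu)z$. Thus (4) holds with $\Lambda=1-2\mu$ under the opposed coupling. By (6), it holds with $\Lambda=L$ under the paired coupling.

*The variance explained by recent revisions.* Fix $i$ and $t\ge t_\varepsilon$. Let $F=1-s_i(t)$ and $y=\mathbb E F$. For $0\le\tau\le t$, let $F_\tau$ be the conditional expectation of $F$ given the marked revisions in $(t-\tau,t]$. Write $V(\tau)=\operatorname{Var}F_\tau$. Then $V(0)=0$ and $V(\tau)\le y(1-y)$.

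Take $0\le\sigma<\tau\le t$. Construct two copies of the marked revisions that are independent on $(0,t-\tau]$, opposed on $(t-\tau,t-\sigma]$, and paired on $(t-\sigma,t]$. Make the constructions on the three intervals independent. Primes denote the second copy.

The product $FF'$ indicates that $i$ is uncovered at date $t$. Applying (4) on the second interval and then on the third gives
$$\mathbb E[FF']\le\exp\{-2\mu(\tau-\sigma)+L\sigma\}.\tag{9}$$

For a lower bound, independence on the first interval gives $\mathbb E[FF']=\mathbb E[F_\tau F'_\tau]$. Write $F_\tau=F_\sigma+Z$, so that $\mathbb E Z^2=V(\tau)-V(\sigma)$. Conditional on both copies of the third interval, $Z$ and $Z'$ have mean zero, while $F_\sigma$ and $F'_\sigma$ are known. Hence
$$\mathbb E[FF']=\mathbb E[F_\sigma F'_\sigma]+\mathbb E[ZZ'].$$
Apply (8) to the first term and the Cauchy–Schwarz inequality to the second:
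$$\mathbb E[FF']\ge y^2-\lambda V(\sigma)-[V(\tau)-V(\sigma)].\tag{10}$$

*Iterating over disjoint intervals.* For $k=0,\dots,K$, set
$$\tau_k=\frac{\log(1/\varepsilon)}{L}\left[\Bigl(1+\frac L{2\mu}\Bigr)^k-1\right].$$
Then $\tau_0=0$, $\tau_K=t_\varepsilon\le t$, and $2\mu(\tau_{k+1}-\tau_k)-L\tau_k=\log(1/\varepsilon)$. With $\sigma=\tau_k$ and $\tau=\tau_{k+1}$, inequalities (9) and (10) give
$$V(\tau_{k+1})\ge(1-\lambda)V(\tau_k)+y^2-\varepsilon .$$
The function $V$ is defined from a single copy, so it is the same in all $K$ inequalities. With $A=\sum_{k=0}^{K-1}(1-\lambda)^k$, iteration yields
$$y(1-y)\ge V(\tau_K)\ge A(y^2-\varepsilon).$$
Moreover,
$$\frac1A=\lambda+\frac{(1-\lambda)^K}{A}\le\lambda+\min\{1/K,(1-\lambda)^K\}\le\lambda+\varepsilon .$$
Therefore $y^2-\lambda y(1-y)\le2\varepsilon$. By (7), the left side equals $(1+\lambda)y(y-q)$, which is at least $(y-q)^2$ whenever $y\ge q$. Thus $y\le q+\sqrt{2\varepsilon}$. ∎

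### A.9 The characterization and the critical gain

*Proof of Proposition 2.* Necessity is Proposition 1. Suppose $x^*<1/2$. Then $x^*<p^*$ and $\bar x(t)\to x^*$, so Proposition 3 and restarting show that diffusion to every $p<x^*$ is fast.

Suppose instead that $x^*>1/2$, so $\mu>0$. For $p<p^*$, apply Proposition 6 with $\varepsilon=(p^*-p)^2/8$. Restarting gives $\mathbb E[T_p(W)]\le2t_\varepsilon/(p^*-p)$ on every network. Since diffusion to every $p<p^*$ is fast, Proposition 1 implies $p^*\le x^*$. ∎

*Proof of Corollary 1.* By Proposition 2, diffusion to one half is fast if and only if $r(x)>x$ on $[0,1/2]$, and it is then fast to every target below $p^*$. The inequality is automatic for $x<a$. For $x\in[a,1/2]$, it is equivalent to $(2+\alpha)x-1>H^{-1}(x)$. This holds throughout that interval exactly when $\alpha>\alpha^*$. ∎
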